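\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\rho}{\varrho}
\allowdisplaybreaks

\begin{document}

\title[Gradient estimates for anisotropic problems]{Higher integrability and Calder\'on--Zygmund estimates for anisotropic parabolic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish gradient estimates in Lebesgue spaces for problems modelled on
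\[
\partial_t u-\sum_{i=1}^n D_i\big(|D_iu|^{p_i-2}D_iu\big)=\sum_{i=1}^n D_i\big(|F_i|^{p_i-2}F_i\big),
\]
and for their stationary counterparts, with arbitrary exponents $p_i>1$. For systems with measurable coefficients we obtain a Meyers type estimate. For equations with VMO coefficients we obtain Calder\'on--Zygmund estimates with every exponent above the natural one. The local estimates contain a Lebesgue norm of $u$, and examples show that a condition on $u$ is necessary. For the model equation with zero data on the boundary of a convex domain, no such condition is needed. The proofs use cylinders that are scaled separately in each direction and are coupled to the size of both $u$ and $Du$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega$ is an open subset of $\R^n$ with $n\ge2$, $\Omega_T=\Omega\times(0,T)$, and $1<p_1\le\dots\le p_n<\infty$. Our subject is the anisotropic $p$-Laplace system
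\begin{equation}\label{eq:proto}
\partial_t u-\sum_{i=1}^n D_i\big(|D_iu|^{p_i-2}D_iu\big)=\sum_{i=1}^n D_i\big(|F_i|^{p_i-2}F_i\big)\quad\text{in }\Omega_T
\end{equation}
for maps $u\colon\Omega_T\to\R^N$. It describes diffusion in a medium that obeys a different power law in each coordinate direction; see \cite{AS,Lions}. For $\xi=(\xi_1,\dots,\xi_n)\in(\R^N)^n$ we write
\[
H(\xi)=\sum_{i=1}^n|\xi_i|^{p_i},\qquad J(\xi)=\big(|\xi_i|^{p_i-2}\xi_i\big)_{i=1}^n,
\]
and we set $p_0=2$, $p^\sharp=\max\{2,p_n\}$ and $\frac n{\bar p}=\sum_{i=1}^n\frac1{p_i}$. The energy density of \eqref{eq:proto} is $H(Du)$. We ask for which $q>1$ the assumption $H(F)\in L^q$ implies $H(Du)\in L^q$.

More generally, we treat systems
\begin{equation}\label{eq:sys}
\partial_tu-\Div\A(x,t,u,Du)=\Div J(F)\quad\text{in }\Omega_T
\end{equation}
with a Carath\'eodory vector field $\A=(\A_1,\dots,\A_n)$ such that
\begin{equation}\label{eq:structure}
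\A(x,t,u,\xi)\cdot\xi\ge C_oH(\xi),\qquad|\A_i(x,t,u,\xi)|\le C_1H(\xi)^{1-\frac1{p_i}},
\end{equation}
where $0<C_o\le C_1$. The numbers $n,N,p_1,\dots,p_n,C_o,C_1$ are called the \emph{data}.

\begin{definition}\label{def:weak}
Let $H(F)\in L^1_\loc(\Omega_T)$. A \emph{weak solution} to \eqref{eq:sys} is a map
\[
u\in C\big((0,T);L^2_\loc(\Omega,\R^N)\big)\cap L^{p_n}_\loc(\Omega_T,\R^N)\quad\text{with}\quad H(Du)\in L^1_\loc(\Omega_T)
\]
that satisfies \eqref{eq:sys} in the sense of distributions. If $\A$ and $F$ do not depend on $t$, a \emph{stationary weak solution} is a time-independent distributional solution with $u\in L^{p_n}_\loc(\Omega,\R^N)$ and $H(Du)\in L^1_\loc(\Omega)$.
\end{definition}

The local estimates hold on cylinders of arbitrary shape,
\[
Q=\prod_{i=1}^n(x_{o,i}-\rho_i,x_{o,i}+\rho_i)\times(t_o-\rho_0^2,t_o+\rho_0^2),\qquad\rho_0,\dots,\rho_n>0.
\]
The cylinder $sQ$ arises by multiplying all $\rho_i$ by $s$. The first result requires no continuity in $(x,t)$ and no monotonicity of $\A$.

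\begin{theorem}\label{thm:meyers}
There are $\eps_o\in(0,1]$ and $c\ge1$, depending only on the data, such that every weak solution to \eqref{eq:sys}, \eqref{eq:structure} satisfies
\begin{equation}\label{eq:main}
\iint_QH(Du)^q\,dx\,dt\le c\iint_{2Q}\bigg[H(F)+\sum_{i=0}^n\frac{|u|^{p_i}}{\rho_i^{p_i}}\bigg]^q\,dx\,dt
\end{equation}
for all $q\in(1,1+\eps_o]$ and all cylinders with $2Q\Subset\Omega_T$.
\end{theorem}

To reach every exponent $q$, we specialize to equations with
\begin{equation}\label{eq:scalar}
N=1,\qquad\A_i(x,t,u,\xi)=a_i(x,t)|\xi_i|^{p_i-2}\xi_i,\qquad C_o\le a_i\le C_1.
\end{equation}
The geometry of the problem is given by the \emph{intrinsic cylinders}
\begin{equation}\label{eq:cyl}
Q_r^{(\lambda)}(z_o)=\big\{(x,t):|x_i-x_{o,i}|<\lambda^{-\frac1{p_i}}r\text{ for all }i,\ |t-t_o|<\lambda^{-1}r^2\big\},
\end{equation}
where $r,\lambda>0$ and $z_o=(x_o,t_o)$. Let $[a]_Q$ be the supremum of
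\[
\frac1{|B\times I|}\sum_{i=1}^n\iint_{B\times I}|a_i-(a_i)_B(t)|\,dx\,dt
\]
over all intrinsic cylinders $B\times I\subset Q$, where $(a_i)_B(t)$ is the mean of $a_i(\cdot,t)$ over $B$. We call the coefficients VMO if $[a]_Q\to0$ as $\operatorname{diam}Q\to0$, locally uniformly in $\Omega_T$. This includes coefficients that are measurable in $t$ and continuous in $x$, uniformly in $t$.

\begin{theorem}\label{thm:CZ}
For every $q\in(1,\infty)$ there are $\delta_o>0$ and $c\ge1$, depending only on the data and $q$, such that every weak solution to \eqref{eq:sys}, \eqref{eq:scalar} satisfies \eqref{eq:main} whenever $2Q\Subset\Omega_T$ and $[a]_{2Q}\le\delta_o$.
\end{theorem}

Both theorems also hold for stationary weak solutions, with $Q$ replaced by its base and the term $i=0$ omitted. For the Cauchy--Dirichlet problem, the terms containing $u$ disappear altogether.

\begin{theorem}\label{thm:global}
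Let $\Omega$ be bounded and convex, $N=1$, $q\in(1,\infty)$ and $H(F)\in L^q(\Omega_T)$. Then the finite energy solution to \eqref{eq:proto} that vanishes on the parabolic boundary satisfies
\[
\iint_{\Omega_T}H(Du)^q\,dx\,dt\le c\iint_{\Omega_T}H(F)^q\,dx\,dt
\]
with $c=c(n,p_1,\dots,p_n,q)$. The corresponding estimate on $\Omega$ holds for the stationary Dirichlet problem with zero boundary values.
\end{theorem}

The right-hand side of \eqref{eq:main} is finite if $u$ is locally bounded and $H(F)\in L^q_\loc$. Less is sufficient. We define
\[
s_o=\begin{cases}n\big(\frac{p^\sharp}{\bar p}-1\big)+p^\sharp-2&\text{in the parabolic case},\\[3pt] n\big(\frac{p_n}{\bar p}-1\big)&\text{in the stationary case}.\end{cases}
\]

\begin{corollary}\label{cor}
Let $u$ and $q$ be as in Theorem~\ref{thm:meyers}, or as in Theorem~\ref{thm:CZ} with VMO coefficients. If $u\in L^s_\loc$ for some $s>s_o$, then
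\[
H(F)\in L^q_\loc\quad\Longrightarrow\quad H(Du)\in L^q_\loc.
\]
The assumption on $u$ holds automatically if $p^\sharp<\frac{n+2}n\bar p$, and in the stationary case if $\frac1{p_n}>\frac1{\bar p}-\frac1n$.
\end{corollary}

Without a condition on $u$, the gradient may gain no integrability at all.

\begin{proposition}\label{prop:example}
Let $n\ge4$, $p_1=\dots=p_{n-1}=2$ and $\frac1{p_n}<\frac1{\bar p}-\frac1n$. There is a stationary weak solution to an equation \eqref{eq:sys}, \eqref{eq:scalar} with measurable coefficients and $F=0$ such that $H(Du)\notin L^q_\loc$ for every $q>1$.
\end{proposition}

For the same exponents, the example of Giaquinta \cite{Giaquinta} and Marcellini \cite{Marcellini} shows that the stationary value of $s_o$ cannot be lowered. We do not treat the borderline case $s=s_o$, nor the sharpness of $s_o$ in other situations.

We now describe earlier work. For isotropic elliptic problems, the self-improvement of integrability goes back to Meyers \cite{Meyers}, Gehring \cite{Gehring} and Meyers and Elcrat \cite{ME}. Estimates with all exponents $q$ were proved for the $p$-Laplacian by Iwaniec \cite{Iwaniec} and by DiBenedetto and Manfredi \cite{DM}; see also Caffarelli and Peral \cite{CP}. The parabolic versions for $p>\frac{2n}{n+2}$ are due to Kinnunen and Lewis \cite{KL1} and to Acerbi and Mingione \cite{AM}. Both rest on cylinders whose length depends on the gradient, in the spirit of DiBenedetto's intrinsic scaling \cite{DiBe}. For smaller $p$ we refer to B\"ogelein, Duzaar, Gianazza and Liao \cite{BDGL}.

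When the exponents differ, the energy estimate and the Sobolev inequality on a cube no longer combine to a reverse H\"older inequality. Stationary scalar minimizers are locally bounded if $\frac1{p_n}\ge\frac1{\bar p}-\frac1n$ \cite{FS}, and may be unbounded otherwise \cite{Giaquinta,Marcellini}. For bounded minimizers of autonomous functionals, Bildhauer, Fuchs and Zhong \cite{BFZ} proved higher integrability of the gradient in the non-degenerate case. Lipschitz continuity of bounded stationary solutions to the scalar equation \eqref{eq:proto} with $F=0$ was proved by Bousquet and Brasco \cite{BB} for $p_1\ge2$, and by Bousquet, Brasco and Leone \cite{BBL} for $p_n\le2$. These arguments differentiate the equation, which is not possible if the coefficients are rough or $F$ is merely integrable. For parabolic systems with $p_1\ge2$ and small $p_n-p_1$, a higher integrability result was obtained by Mons \cite{Mons}. To our knowledge, neither the theorem of Meyers nor that of Iwaniec had been extended to general exponents $p_i$, even for bounded stationary solutions. This extension is the contribution of the present paper.

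Our starting point is the work of Moring, Sch\"atzler and Scheven \cite{MSS} on singular doubly nonlinear systems, which builds on \cite{BDKS,BDS}. They rescale space as well as time, and they tie their cylinders to the solution by two conditions: an intrinsic one for $Du$ and a subintrinsic one for $u$. We carry this idea over to the cylinders \eqref{eq:cyl}, for which the two conditions take the form
\begin{equation}\label{eq:coupling}
\frac1{|Q_r^{(\lambda)}|}\iint_{Q_r^{(\lambda)}}H(Du)\,dx\,dt\approx\lambda\qquad\text{and}\qquad\osc_{Q_r^{(\lambda)}}u\lesssim r.
\end{equation}
Anisotropic intrinsic cylinders have been used before for Harnack inequalities, see \cite{CMV}. At a fixed level $\lambda$, a linear change of variables turns all of them into standard parabolic cubes. This is set up in Section~\ref{sec:prelim}.

If the exponents are far apart, the first condition in \eqref{eq:coupling} does not control $u$ even in $L^{p_n}$. In Section~\ref{sec:meyers} we circumvent this for small $q$ by testing with the remainder of a Lipschitz truncation built on the cylinders \eqref{eq:cyl}. The use of such truncations for self-improvement is due to Lewis \cite{Lewis} and, in the parabolic setting, to Kinnunen and Lewis \cite{KL2}.

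For large $q$ we do need the second condition in \eqref{eq:coupling}. In Section~\ref{sec:intrinsic} we show that it passes from one radius to the next as long as the mean energy and the right-hand side are small compared to $\lambda$. In Section~\ref{sec:CZ} we therefore replace $u$, separately at each level, by a bounded solution with a small bounded right-hand side. A stopping time argument of the kind used in \cite{AM,MSS} then yields cylinders on which this function satisfies both conditions. Convex domains are treated in Section~\ref{sec:global}. Corollary~\ref{cor} and Proposition~\ref{prop:example} are proved in Section~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

We write $B_r(x_o)$ for the open cube with center $x_o$ and side length $2r$, and $Q_r(z_o)=Q_r^{(1)}(z_o)$. The cubes $Q_r(z_o)$ are the balls of the parabolic metric $\max\{|x-x'|_\infty,|t-t'|^{1/2}\}$, and $\dist$ refers to this metric. The mean of $v$ over $E$ is $(v)_E$, oscillations are essential oscillations, and $dx\,dt$ is omitted from double integrals. Unless stated otherwise, $c$ depends only on the data.

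With $p_i'=\frac{p_i}{p_i-1}$ and $H^*(\xi)=\sum_{i=1}^n|\xi_i|^{p_i'}$ we have $H^*(J(\xi))=H(\xi)$ and Young's inequality $|\xi\cdot\zeta|\le\gamma H(\xi)+c_\gamma H^*(\zeta)$. The number $\nu=\max\{1/p_1,1/p_n'\}<1$ satisfies
\begin{equation}\label{eq:nu}
\tfrac1{p_i},\tfrac1{p_i'}\in[1-\nu,\nu]\qquad\text{for }i=0,\dots,n.
\end{equation}
Under \eqref{eq:scalar} we abbreviate $\A(\xi)=\A(x,t,u,\xi)$.

\subsection{Intrinsic scaling}\label{sec:scaling}
For $r,\lambda>0$ consider the substitution
\begin{equation}\label{eq:scaling}
\tilde x_i=\frac{\lambda^{1/p_i}(x_i-x_{o,i})}r,\quad\tilde t=\frac{\lambda(t-t_o)}{r^2},\quad\tilde u=\frac ur,\quad\tilde F_i=\frac{F_i}{\lambda^{1/p_i}},\quad\tilde\A_i=\frac{\A_i}{\lambda^{1/p_i'}}.
\end{equation}
It maps $Q_r^{(\lambda)}(z_o)$ to $Q_1$ and divides $H(Du)$ and $H(F)$ by $\lambda$. It preserves \eqref{eq:sys}, \eqref{eq:structure}, \eqref{eq:scalar}, the quantity $[a]$, and convexity of the domain.

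\begin{definition}
A \emph{normalized configuration} consists of concentric cylinders $U_0\subset U_1\subset U_2$ and numbers $\ell_0,\dots,\ell_n$ with $\min_i\ell_i=64$ that have the following property. In passing from $U_j$ to $U_{j+1}$, the faces orthogonal to the $x_i$-axis move outward by at least $\ell_i$, and the top and bottom by at least $\ell_0^2$. For a solution $u$ in a neighborhood of $\overline U_2$ we then set
\[
G=H(F)+\sum_{i=0}^n|u/\ell_i|^{p_i}.
\]
\end{definition}

In such a configuration $Q_{64}(z)\subset U_1$ for $z\in U_0$, and
\begin{equation}\label{eq:uG}
|u|\le64\,G^{1/p_i}\qquad\text{for some }i\in\{0,\dots,n\}.
\end{equation}

Let $Q$ be as in Theorem~\ref{thm:meyers}, and let $\mathbf G$ denote the expression in square brackets in \eqref{eq:main}. Given $1\le s<s'\le2$ and $\lambda>0$, put
\[
d=\frac{s'-s}2,\qquad r=\frac d{64}\min_{0\le i\le n}\rho_i\lambda^{1/p_i},\qquad\ell_i=\frac{d\rho_i\lambda^{1/p_i}}r.
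\]
Then \eqref{eq:scaling} maps $sQ$, $(s+d)Q$, $s'Q$ to a normalized configuration, and at corresponding points
\begin{equation}\label{eq:GG}
G\le\lambda^{-1}d^{-p^\sharp}\mathbf G.
\end{equation}
Hence it is enough to prove level set estimates in normalized configurations. To integrate them over the levels we use, for $q>1$, $k>0$ and $h\ge0$,
\[
\Phi_k(h)=\int_0^k\lambda^{q-2}(h-\lambda)_+\,d\lambda.
\]
With $h_k=\min\{h,k\}$, a direct computation gives
\begin{equation}\label{eq:Phi}
\frac{h\,h_k^{q-1}}{q(q-1)}\le\Phi_k(h)\le\frac{h\,h_k^{q-1}}{q-1},\qquad\int_0^k\lambda^{q-2}(h-K\lambda)_+\,d\lambda=K^{1-q}\Phi_{Kk}(h)
\end{equation}
for all $K>0$. Moreover, $\Phi_k(h)$ increases to $\frac{h^q}{q(q-1)}$ as $k\to\infty$.

\subsection{Auxiliary lemmas}
The first lemma is \cite[Lemma 6.1]{Giusti}.

\begin{lemma}\label{lem:iter}
If $\phi\ge0$ is bounded on $[1,2]$ and $\phi(s)\le\frac12\phi(s')+A(s'-s)^{-\beta}$ for all $1\le s<s'\le2$, then $\phi(1)\le c(\beta)A$.
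\end{lemma}

For $\sigma\in[0,1]$ and $s\in\R$ we set
\[
j_i(s)=\min\{\max\{|s|,\sigma\},1/\sigma\}^{p_i-2}s,\qquad g_i(s)=sj_i(s),
\]
and for $\xi,\zeta\in\R^n$
\[
H_\sigma(\xi)=\sum_ig_i(\xi_i),\qquad\D_\sigma(\xi,\zeta)=\sum_i\big(j_i(\xi_i)-j_i(\zeta_i)\big)(\xi_i-\zeta_i).
\]
Then $H_0=H$, and we write $\D=\D_0$. For $\sigma>0$ the functions $j_i$ are bi-Lipschitz.

\begin{lemma}\label{lem:mono}
Uniformly in $\sigma$ we have $H_\sigma(\xi)\le cH_\sigma(\zeta)+c\D_\sigma(\xi,\zeta)$ and $|j_i|\le(1+g_i)^{1-1/p^\sharp}$.
\end{lemma}

\begin{proof}
Almost everywhere, $sj_i'(s)/j_i(s)\in\{1,p_i-1\}$. If $|s|\le2|s'|$, this gives $g_i(s)\le2^{p^\sharp}g_i(s')$. Otherwise $|j_i(s')|\le2^{1-\min\{2,p_i\}}|j_i(s)|$, so that $g_i(s)\le c(j_i(s)-j_i(s'))(s-s')$. For the second claim, use $|j_i(s)|\le1$ if $|s|\le1$, and $g_i(s)\le|s|^{p^\sharp}$ if $|s|\ge1$.
\end{proof}

We need the following form of Troisi's inequality \cite{Troisi}.

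\begin{lemma}\label{lem:GN}
Let $m_1,\dots,m_n\ge1$ have harmonic mean $\bar m$, let $\mu\ge1$ and $l=\bar m(1+\frac\mu n)$. Every compactly supported $y\in W^{1,1}(\R^n)$ with $y\ge0$ satisfies
\[
\int y^l\,dx\le c(n,m_i,\mu)\Big(\int y^\mu\,dx\Big)^{\frac{\bar m}n}\sum_{i=1}^n\int|D_iy|^{m_i}\,dx.
\]
\end{lemma}

\begin{proof}
We may assume that $y$ is bounded. The numbers $\gamma_i=1+l(1-\frac1{m_i})$ add up to $nl-\mu$, and $y^{\gamma_i}\le\gamma_i\int y^{\gamma_i-1}|D_iy|\,dx_i$. The inequalities of H\"older and Loomis--Whitney give
\[
\Big(\int y^l\Big)^n\le\int y^\mu\,\Big(\int y^{\frac{nl-\mu}{n-1}}\Big)^{n-1}\le c\int y^\mu\,\Big(\int y^l\Big)^{n-\frac n{\bar m}}\prod_i\|D_iy\|_{m_i}.
\]
The weighted inequality of arithmetic and geometric means finishes the proof.
\end{proof}

Next come the energy estimate and the Poincar\'e inequality. We state the former for
\begin{equation}\label{eq:w}
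\partial_tw-\Div\A(Dw)=\Div f+h,
\end{equation}
with $\A$ as in \eqref{eq:scalar}, $H^*(f)\in L^1_\loc$ and bounded $h$. Here and below, test functions that involve the solution are justified by Steklov averaging.

\begin{lemma}\label{lem:energy}
Let $w$ be a weak solution to \eqref{eq:w}, $k\in\R$ and $y=(\pm w-k)_+$. For every smooth $\zeta$ with values in $[0,1]$ and compact support in the domain of $w$,
\[
\sup_t\int y^2\zeta^{p^\sharp}dx+\iint H(Dy)\zeta^{p^\sharp}\le c\iint_{\{y\zeta>0\}}\big[H(yD\zeta)+y^2|\partial_t\zeta|+H^*(f)+|h|y\big].
\]
If $k\ge0$, the support of $\zeta$ may cross a lateral boundary on which $w$ vanishes.
\end{lemma}

\begin{proof}
Test with $\pm y\zeta^{p^\sharp}$ and apply Young's inequality, noting that $(p^\sharp-1)p_i'\ge p^\sharp$.
\end{proof}

\begin{lemma}\label{lem:poincare}
If $v,Dv,S,h\in L^1(Q_r)$ and $\partial_tv=\Div S+h$ in $Q_r$, then
\[
\iint_{Q_r}|v-(v)_{Q_r}|\le cr\iint_{Q_r}\big[|Dv|+|S|+r|h|\big].
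\]
\end{lemma}

\begin{proof}
Choose $\chi\in C_0^\infty(B_r)$ with integral one and $|\chi|+r|D\chi|\le cr^{-n}$. By the equation, the oscillation of $t\mapsto\int v(\cdot,t)\chi\,dx$ is at most $cr^{-n-1}\iint_{Q_r}(|S|+r|h|)$. Combine this with Poincar\'e's inequality on the time slices.
\end{proof}

Finally, we fix the meaning of Cauchy--Dirichlet problems. Let $U=\Omega'\times(t_1,t_2)$ with $\Omega'$ bounded and convex. Let $X(U)$ consist of those $\phi\in L^2(U)$ whose extension by zero in the space variables satisfies $H(D\phi)\in L^1$. By dilation and mollification, $C_0^\infty(U)$ is dense in $X(U)$. Assume \eqref{eq:scalar}, $H(Dy),H^*(f)\in L^1(U)$, $h\in L^2(U)$ and $\gamma\ge0$. By the theory of monotone operators \cite[Chapter 2]{Lions}, the problem
\[
\partial_t\phi-\Div\A(Dy+D\phi)+\gamma\phi=\Div f+h,\qquad\phi(\cdot,t_1)=0,
\]
has a unique solution $\phi\in X(U)\cap C([t_1,t_2];L^2(\Omega'))$. Two functions \emph{agree on the parabolic boundary} if their difference lies in this space and vanishes at $t_1$.

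\section{Proof of the higher integrability}\label{sec:meyers}

\subsection{A truncation lemma}
The following is a variant of the parabolic Lipschitz truncation of \cite{KL2,DRW}.

\begin{lemma}\label{lem:trunc}
Let $v,S$ be of class $C^1$ on $\R^{n+1}$ with compact support, and let $h=\partial_tv-\Div S$ and $\Theta=|v|+|Dv|+|S|+|h|$. There is an open set $O\supset\{\Theta>1\}$ such that
\[
|O|\le c\iint_{\{\Theta>1/2\}}\Theta\qquad\text{and}\qquad\iint_OS\cdot Dv\le c\iint_O(1+\Theta)+\iint_O|h||v|.
\]
\end{lemma}

\begin{proof}
Let $O$ be the union of all cubes $Q_r(z)$ with $(\Theta)_{Q_r(z)}>1$. This set is open and bounded and contains $\{\Theta>1\}$. The bound for $|O|$ is the weak type estimate for the maximal function.

We take a Whitney covering of $O$ by cubes $P_j=Q_{r_j}(z_j)$ of bounded overlap, with $8r_j=\dist(z_j,O^c)$. Let $\psi_j\in C_0^\infty(P_j)$ be a partition of unity with $r_j|D\psi_j|+r_j^2|\partial_t\psi_j|\le c$. If $P_k$ meets $P_j$, then $r_k\le2r_j$ and $P_k\subset9P_j$. Since $9P_j\not\subset O$, we have $(\Theta)_{9P_j}\le1$. Using Lemma~\ref{lem:poincare} if $r_j\le1$, and $|v|\le\Theta$ otherwise, we find
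\[
\iint_{9P_j}|v-(v)_{9P_j}|\le cr_j|P_j|.
\]
Therefore $|(v)_{P_j}|\le c$, and $|(v)_{P_k}-(v)_{P_j}|\le cr_j$ for intersecting cubes. On $O$ we set $\tilde v=\sum_j(v)_{P_j}\psi_j$ and $b=v-\tilde v$. It follows that
\begin{equation}\label{eq:whitney}
|\tilde v|+|D\tilde v|+r_j|\partial_t\tilde v|\le c\quad\text{on }P_j,\qquad\iint_{P_j}|b|\le cr_j|P_j|.
\end{equation}

As $v$ is Lipschitz, $|b|\le C\dist(\cdot,O^c)$ with a constant depending on $v$. Hence $b$ vanishes continuously on $\partial O$, and $Db$ and $b\cdot\partial_tb$ are bounded. Integration along lines parallel to the axes gives $\iint_Ob\cdot\partial_tb=0$ and $\iint_OD_i(S_i\cdot b)=0$. Multiplying $\partial_tv=\Div S+h$ by $b$, we thus obtain
\[
\iint_OS\cdot Dv=\iint_O\big[S\cdot D\tilde v+h\cdot(v-\tilde v)-\partial_t\tilde v\cdot b\big].
\]
The claim follows from \eqref{eq:whitney}.
\end{proof}

\subsection{A reverse H\"older inequality on level sets}

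\begin{proposition}\label{prop:rh}
There is $\eta\in(0,1)$, depending only on the data, such that every weak solution to \eqref{eq:sys}, \eqref{eq:structure} in a normalized configuration satisfies
\[
\iint_{U_0}(H(Du)-n)_+\le c\iint_{U_2}(H(Du)-\eta)_+^\nu+c\iint_{U_2}(G-\eta)_+.
\]
\end{proposition}

\begin{proof}
Let $\Sigma=\A(x,t,u,Du)+J(F)$ and $\mathsf f=H(F)$. We only use that
\begin{equation}\label{eq:pair}
\partial_tu=\Div\Sigma,\qquad H(Du)\le c_*\Sigma\cdot Du+c_{**}\mathsf f,\qquad H^*(\Sigma)\le c_{**}\big(H(Du)+\mathsf f\big),
\end{equation}
where $c_*,c_{**}$ depend only on the data. Mollify $u$ and $\Sigma$ in space and time, and replace $\mathsf f$ by the smallest function above $H(F)$ for which \eqref{eq:pair} holds for the mollified pair. This function converges to $H(F)$ in $L^1(U_2)$. The mollified versions of $H(Du)$ and $|u|^{p_i}$ converge in $L^1(U_2)$ as well. We may therefore assume that $u$ and $\Sigma$ are smooth, with $\mathsf f$ in place of $H(F)$ in the definition of $G$.

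Choose $\zeta_o\in C_0^\infty(U_2,[0,1])$ with $\zeta_o=1$ on $U_0$, $|D_i\zeta_o|\le1/\ell_i$ and $|\partial_t\zeta_o|\le1/\ell_0^2$. Put $\zeta=\zeta_o^{p^\sharp}$. We apply Lemma~\ref{lem:trunc} to
\[
v=\zeta u,\qquad S=\zeta\Sigma,\qquad h=u\,\partial_t\zeta-\sum_i\Sigma_iD_i\zeta.
\]
Since $\zeta|D_i\zeta|\le c\zeta^{2/p_i'}/\ell_i$, Young's inequality gives
\[
\zeta|D_i\zeta||\Sigma_i||u|\le\gamma\zeta^2H^*(\Sigma)+c_\gamma G,\qquad\zeta|\partial_t\zeta||u|^2\le cG.
\]
For small $\gamma$, the lemma and \eqref{eq:pair} therefore yield
\[
\iint_O\zeta^2H(Du)\le c\iint_O(1+\Theta)+c\iint_{O\cap U_2}G\le c\iint_{\{\Theta>1/2\}}\Theta+c\iint_{U_2}(G-1)_+.
\]
At points of $U_0$ with $H(Du)>n$ we have $\Theta\ge|Du|>1$. Thus the left-hand side dominates $\iint_{U_0}(H(Du)-n)_+$.

Let $Z=\max\{H(Du),G\}$. By \eqref{eq:nu}, \eqref{eq:uG} and \eqref{eq:pair},
\[
\Theta\le c(|u|+|Du|+|\Sigma|)\le c(Z^\nu+Z^{1-\nu})\quad\text{in }U_2.
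\]
Hence $\Theta>\frac12$ forces $Z>2\eta$ for a suitable $\eta$. At such points
\[
\Theta\le cZ^\nu\le c(H(Du)-\eta)_+^\nu+c(G-\eta)_+.\qedhere
\]
\end{proof}

\subsection{Integration over the levels}\label{sec:fubini}
By Section~\ref{sec:scaling}, for all $\lambda>0$ and $1\le s<s'\le2$,
\begin{align}\label{eq:levelA}
\iint_{sQ}(H(Du)-n\lambda)_+&\le c\lambda^{1-\nu}\iint_{s'Q}(H(Du)-\eta\lambda)_+^\nu\\
&\quad+c\iint_{2Q}(d^{-p^\sharp}\mathbf G-\eta\lambda)_+.\notag
\end{align}
For $1<q\le2$, \eqref{eq:Phi} implies
\[
\int_0^k\lambda^{q-1-\nu}(h-\eta\lambda)_+^\nu\,d\lambda\le\frac{h^\nu h_k^{q-\nu}}{\eta^2(1-\nu)}\le c(q-1)\Phi_k(h).
\]
We multiply \eqref{eq:levelA} by $\lambda^{q-2}$ and integrate over $(0,k)$, with the result
\[
\iint_{sQ}\Phi_k(H(Du))\le c(q-1)\iint_{s'Q}\Phi_k(H(Du))+\frac{c\,d^{-p^\sharp q}}{q-1}\iint_{2Q}\mathbf G^q.
\]
The integrals containing $\Phi_k$ are finite by \eqref{eq:Phi}. We choose $\eps_o$ with $c\eps_o\le\frac12$, apply Lemma~\ref{lem:iter} and let $k\to\infty$. This proves Theorem~\ref{thm:meyers}.

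For a stationary solution we first mollify in space. The proof of Proposition~\ref{prop:rh} gives \eqref{eq:levelA} for the smooth, time-independent pair so obtained. We divide by $\rho_0^2$ and let $\rho_0\to\infty$, which removes the term $i=0$ from $\mathbf G$. Then we remove the mollification and integrate over the levels as before. \qed

\section{Estimates on intrinsic cylinders}\label{sec:intrinsic}

In this section and the next we assume \eqref{eq:scalar}. After the substitution \eqref{eq:scaling}, it suffices to consider cubes.

\subsection{Propagation of the subintrinsic condition}

\begin{lemma}\label{lem:osc}
There is $\eta_o\in(0,1)$, depending only on the data, with the following property. Let $w$ solve \eqref{eq:w} in $Q_r$ with $H^*(f)\le\eta_o$ and $r|h|\le\eta_o$. If
\[
\osc_{Q_r}w\le6r\qquad\text{and}\qquad(H(Dw))_{Q_r}\le\eta_o,
\]
then $\osc_{Q_{r/2}}w\le3r$.
\end{lemma}

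\begin{proof}
We may assume $r=1$ and $(w)_{Q_{3/4}}=0$, so that $|w|\le6$. Lemma~\ref{lem:poincare}, H\"older's inequality and \eqref{eq:nu} give
\begin{equation}\label{eq:L1small}
\iint_{Q_{3/4}}|w|\le c\eta_o^{1-\nu}.
\end{equation}

We now use De Giorgi's iteration. For $j\ge0$ let $k_j=1-2^{-j-1}$, $r_j=\frac12+2^{-j-2}$ and $E_j=Q_{r_j}\cap\{w>k_j\}$. Let $\zeta_j$ be a standard cut-off function between $Q_{r_{j+1}}$ and $Q_{r_j}$, and set $y_j=(w-k_j)_+\zeta_j^{p^\sharp}$. Because $|w|\le6$ and $|\xi|\le n+H(\xi)$, Lemma~\ref{lem:energy} implies
\[
\sup_t\int y_j^2\,dx+\iint|Dy_j|\le c\,2^{jp^\sharp}|E_j|.
\]
On $E_{j+1}$ we have $y_j\ge2^{-j-2}$. Lemma~\ref{lem:GN} with $m_i=1$ and $\mu=2$, applied on each time slice, yields $|E_{j+1}|\le c^{j+1}|E_j|^{1+1/n}$.

By \eqref{eq:L1small}, $|E_0|\le c\eta_o^{1-\nu}$. Hence $|E_j|\to0$ if $\eta_o$ is small, which means $w\le1$ in $Q_{1/2}$. The same argument applies to $-w$.
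\end{proof}

\subsection{A gradient bound for the frozen equation}
The two integrations by parts in the next proof are familiar from the stationary theory \cite{BFZ,BB,BBL}.

\begin{lemma}\label{lem:LM}
Let $\sigma\in(0,1]$, $M\ge3$, and let $b_i(t)\in[C_o,C_1]$ be measurable. If $v\in L^2(-4,4;W^{1,2}(B_2))$ solves
\begin{equation}\label{eq:frozen}
\partial_tv=\sum_{i=1}^nD_i\big(b_i(t)j_i(D_iv)\big)\quad\text{in }Q_2
\end{equation}
and $|v|\le24$, then $\iint_{Q_1}H_\sigma(Dv)^M\le c$, where $c$ depends only on the data and $M$.
\end{lemma}

\begin{proof}
Spatial difference quotients of $v$ solve linear, uniformly parabolic equations with bounded coefficients. The energy estimate and the local boundedness theorem for such equations give $D^2v\in L^2_\loc$ and $Dv\in L^\infty_\loc$, with bounds depending on $\sigma$. This justifies the computations below.

We write $v_i=D_iv$, $v_{ik}=D_iD_kv$ and $\mathcal H=1+H_\sigma(Dv)$. Let $L=Mp^\sharp/2$ and $\zeta=\zeta_o^L$, where $\zeta_o\in C_0^\infty(Q_2,[0,1])$ equals one on $Q_1$. Then
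\[
|D\zeta|^2+|D^2(\zeta^2)|+|\partial_t(\zeta^2)|\le c\zeta_o^{2L-2}.
\]
We set
\[
\mathrm I=\iint\mathcal H^{M-2/p^\sharp}\zeta_o^{2L-2}=\iint(\mathcal H^M\zeta^2)^{1-1/L}.
\]

Fix $k\in\{1,\dots,n\}$ and let $\Psi(s)=g_k(s)^{M-1}/s=g_k(s)^{M-2}j_k(s)$. Since $sg_k'/g_k\in\{2,p_k\}$, the derivative $\Psi'$ is comparable to $g_k^{M-1}/s^2$, and $j_k'$ is comparable to $g_k/s^2$, uniformly in $\sigma$. The primitive $\widehat\Psi$ with $\widehat\Psi(0)=0$ satisfies $0\le\widehat\Psi\le g_k^{M-1}$.

We differentiate \eqref{eq:frozen} with respect to $x_k$ and test with $\Psi(v_k)\zeta^2$. In the terms containing $D_i(\zeta^2)$ we integrate by parts in $x_k$. This gives
\begin{align*}
&\sum_i\iint b_ij_i'(v_i)\Psi'(v_k)v_{ik}^2\zeta^2\\
&\qquad=\iint\widehat\Psi(v_k)\partial_t(\zeta^2)+\sum_i\iint b_ij_i(v_i)\big[\Psi'(v_k)v_{kk}D_i(\zeta^2)+\Psi(v_k)D_iD_k(\zeta^2)\big].
\end{align*}
Abbreviate $g=g_k(v_k)$ and $Y=\iint g^Mv_k^{-4}v_{kk}^2\zeta^2$, where the integrand is zero if $v_k=0$. All terms on the left are non-negative, and the one with $i=k$ is at least $Y/c$. By Lemma~\ref{lem:mono} and $p^\sharp\ge2$,
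\[
g^{M-1}+g^{M-2}\sum_ij_i(v_i)^2\le c\mathcal H^{M-2/p^\sharp}.
\]
So the right-hand side is at most $c\mathrm I+c(Y\mathrm I)^{1/2}$, and hence $Y\le c\mathrm I$.

Next let $\Xi(s)=g_k(s)^M/s$. Since $|v|\le24$,
\[
\iint g^M\zeta^2=-\iint v\big[\Xi'(v_k)v_{kk}\zeta^2+\Xi(v_k)D_k(\zeta^2)\big]\le c\Big(\iint g^M\zeta^2\Big)^{\frac12}(Y+\mathrm I)^{\frac12}.
\]
Thus $\iint g^M\zeta^2\le c\mathrm I$. We sum over $k$ and use H\"older's inequality to get
\[
\iint\mathcal H^M\zeta^2\le c+c\Big(\iint\mathcal H^M\zeta^2\Big)^{1-1/L},
\]
which implies the claim.
\end{proof}

\subsection{Comparison estimate}

\begin{lemma}\label{lem:comp}
For $M\ge3$ and $K\ge1$ there is $\eps_K\in(0,1]$, depending only on the data, $M$ and $K$, with the following property. Let $w$ solve \eqref{eq:w} near $\overline Q_{32r}$, and assume that
\[
\osc_{Q_{32r}}w\le6\cdot32r,\qquad H^*(f)\le\eps_K,\qquad r|h|\le\eps_K,\qquad[a]_{Q_{32r}}\le\eps_K.
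\]
Then, with $c$ depending only on the data and $M$,
\[
\iint_{Q_{8r}}(H(Dw)-K)_+\le cK^{1-M}|Q_r|.
\]
\end{lemma}

\begin{proof}
We may assume $8r=1$ and $|w|\le24$ in $Q_4$. After adding $\int_0^{x_1}h$ to $f_1$, we have $h=0$ and $H^*(f)\le c\eps_K$. Theorem~\ref{thm:meyers} gives $\iint_{Q_2}H(Dw)^{1+\eps_o}\le c$.

Let $b_i(t)=(a_i)_{B_2}(t)$, $\Sigma=\A(Dw)+f$ and $\tilde f_i=\Sigma_i-b_i|D_iw|^{p_i-2}D_iw$. By H\"older's inequality,
\[
\iint_{Q_2}H^*(\tilde f)\le c\eps_K^\kappa,\qquad\kappa=\frac{\eps_o}{1+\eps_o}.
\]

Let $y$ and $\widehat\Sigma$ be space-time mollifications of $w$ and $\Sigma$, and let $\hat f_i=\widehat\Sigma_i-b_ij_i(D_iy)$ with $\sigma>0$. Then $y$ solves \eqref{eq:frozen} with the additional right-hand side $\Div\hat f$. Let $v$ solve \eqref{eq:frozen} with the parabolic boundary values of $y$. The maximum principle gives $|v|\le24$, and testing with $y-v$ gives
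\[
C_o\iint_{Q_2}\D_\sigma(Dy,Dv)\le\sum_i\iint_{Q_2}|\hat f_i|\big(|D_iy|+|D_iv|\big).
\]

Fix $\gamma\in(0,1)$. For a fixed mollification, $\hat f$ is bounded uniformly in $\sigma$. If $\sigma$ is small, it follows that
\[
|\hat f_i||s|\le\gamma(1+g_i(s))+c_\gamma|\hat f_i|^{p_i'}\qquad\text{for all }s\in\R.
\]
Indeed, for $|s|\le1/\sigma$ this is Young's inequality, and for $|s|>1/\sigma$ we have $g_i(s)\ge\sigma^{1-p_i}|s|$. If $\gamma$ is small in terms of the data, Lemma~\ref{lem:mono} allows us to absorb the term containing $Dv$, so that
\[
\iint_{Q_2}\D_\sigma(Dy,Dv)\le c\gamma\iint_{Q_2}\big(1+H_\sigma(Dy)\big)+c_\gamma\iint_{Q_2}H^*(\hat f).
\]
Lemma~\ref{lem:mono} also gives
\begin{equation}\label{eq:tail}
(H_\sigma(Dy)-K)_+\le cK^{1-M}H_\sigma(Dv)^M+c\D_\sigma(Dy,Dv).
\end{equation}
We integrate this over $Q_1$ and use Lemma~\ref{lem:LM}. Then we let $\sigma\to0$, and afterwards we remove the mollification. The result is
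\[
\iint_{Q_1}(H(Dw)-K)_+\le cK^{1-M}+c\gamma+c_\gamma\eps_K^\kappa.
\]
It remains to choose first $\gamma$ and then $\eps_K$.
\end{proof}

\section{Proof of the local Calder\'on--Zygmund estimate}\label{sec:CZ}

The goal of this section is the following level set estimate, from which Theorem~\ref{thm:CZ} is deduced in Section~\ref{sec:final}.

\begin{proposition}\label{prop:CZ}
Let $M\ge3$ and $K\ge1$. There are $\delta_o,\delta\in(0,1]$ and $C\ge1$, depending on the data, $M$ and $K$, such that every weak solution to \eqref{eq:sys}, \eqref{eq:scalar} in a normalized configuration with $[a]_{U_2}\le\delta_o$ satisfies
\begin{equation}\label{eq:good}
\iint_{U_0}(H(Du)-K)_+\le cK^{1-M}\iint_{U_2}(H(Du)-\eta)_++C\iint_{U_2}(G-\delta)_+.
\end{equation}
Here $\eta\in(0,1)$ and $c$ depend only on the data and $M$.
\end{proposition}

We may assume that $u$ and $\Sigma=\A(Du)+J(F)$ are smooth. Indeed, if $\hat u$ and $\widehat\Sigma$ are their mollifications, then $\hat u$ solves \eqref{eq:sys} with the datum $\widehat F$ defined by $J(\widehat F)=\widehat\Sigma-\A(D\hat u)$. As $H(\widehat F)\to H(F)$ in $L^1(U_2)$, all terms in \eqref{eq:good} converge.

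\subsection{Construction of a bounded solution}

\begin{lemma}\label{lem:replace}
For every $\eps\in(0,1]$ there is a solution $w$ to \eqref{eq:w} in $U_1$ with $|w|\le3$, $H^*(f)\le\eps$ and $|h|\le\eps$, and there is a function $R\ge0$, such that
\begin{gather}
H(Du)\le cH(Dw)+cR,\qquad H(Dw)\le cH(Du)+cR\qquad\text{in }U_1,\label{eq:R1}\\
\iint_{U_1}R\le c\eps\iint_{U_2}(H(Du)-1)_++C\iint_{U_2}(G-\delta)_+.\label{eq:R2}
\end{gather}
The constants $\delta>0$ and $C$ depend only on the data and $\eps$.
\end{lemma}

\begin{proof}
\emph{Step 1: Truncation of $u$ and $F$.} Let $2\delta\le\min\{\eps,256^{-p^\sharp}\}$ and $E=U_2\cap\{G>2\delta\}$. By \eqref{eq:uG}, $E$ contains all points of $U_2$ with $|u|>\frac14$. Lemma~\ref{lem:energy} and the definition of $E$ give
\begin{equation}\label{eq:E}
\iint_{U_1\cap\{|u|>1/4\}}H(Du)\le c\iint_EG,\qquad2\delta|E|\le\iint_EG\le2\iint_{U_2}(G-\delta)_+.
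\end{equation}

Fix $\tau\in C^\infty(\R)$ with $\tau(s)=s$ for $|s|\le\frac14$, $|\tau|\le1$, $0\le\tau'\le1$ and $|\tau''|\le c$. Let $\bar u=\tau(u)$ and $f_o=J(F)\chi_{U_2\setminus E}$. Then
\[
\partial_t\bar u-\Div\A(D\bar u)=\Div(f_o+e)+\mu,
\]
where $e=\tau'(u)\Sigma-\A(D\bar u)-f_o$ and $\mu=-\tau''(u)\Sigma\cdot Du$. On $\{|u|\le\frac14\}$ we have $e=J(F)\chi_E$ and $\mu=0$. Thus $e$ vanishes outside $E$, and by \eqref{eq:E}
\begin{equation}\label{eq:emu}
\iint_{U_1}\big[H^*(e)+|\mu|\big]\le c\iint_EG.
\end{equation}

\emph{Step 2: Definition of $w$.} Let $\vartheta(s)=\min\{1,(3-|s|)_+\}$. We solve
\begin{equation}\label{eq:defw}
\partial_tw-\Div\A(Dw)+\tfrac\eps4(w-\bar u)=\Div\big(\vartheta(w)f_o\big)\quad\text{in }U_1,
\end{equation}
with $w=\bar u$ on the parabolic boundary.

To see that this is possible, take $y\in L^1(U_1)$ and let $w_y$ solve the monotone problem with $\vartheta(y)$ in place of $\vartheta(w)$. The functions $w_y-\bar u$ are bounded in $X(U_1)$, and their time derivatives are bounded in the dual space. By the Aubin--Lions lemma they lie in a compact subset of $L^1(U_1)$. If $y_k\to y$ in $L^1$, then $\vartheta(y_k)f_o\to\vartheta(y)f_o$ in every $L^m$ with $m<\infty$, and testing with $w_{y_k}-w_y$ shows that $w_{y_k}\to w_y$ in $L^2$. Schauder's theorem now provides a fixed point $w$.

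Testing \eqref{eq:defw} with $(w-3)_+$ and $(-w-3)_+$ gives $|w|\le3$. Therefore $w$ solves \eqref{eq:w} with $f=\vartheta(w)f_o$ and $h=\frac\eps4(\bar u-w)$, and these satisfy the asserted bounds.

\emph{Step 3: Comparison.} Let $W=\{|w|>2\}$ and $\D=\D(Dw,D\bar u)$. The field $e'=e+(1-\vartheta(w))f_o$ vanishes outside $E\cup W$, and by \eqref{eq:emu}
\[
\iint_{U_1}H^*(e')\le c\iint_EG+c\delta|W|.
\]
We test the difference of the equations for $w$ and $\bar u$ with $w-\bar u$. This function has modulus at most $4$, and at least $1$ on $W$. By Lemma~\ref{lem:mono}, $H(Dw-D\bar u)\le c\D+cH(Du)$. For every $\gamma>0$, Young's inequality therefore gives
\begin{align*}
C_o\iint_{U_1}\D+\frac\eps4|W|&\le\iint_{U_1}e'\cdot(Dw-D\bar u)+4\iint_{U_1}|\mu|\\
&\le\gamma\iint_{U_1}\big[\D+(H(Du)-1)_+\big]+\gamma|E|\\
&\qquad+(\gamma+c_\gamma\delta)|W|+c_\gamma\iint_EG.
\end{align*}
We take $\gamma=\min\{\frac\eps8,\frac{C_o}2\}$ and then decrease $\delta$ until $c_\gamma\delta\le\frac\eps8$. The terms with $\D$ and $|W|$ are absorbed on the left. In view of \eqref{eq:E}, the function $R=\D+H(Du)\chi_{\{|u|>1/4\}}$ satisfies \eqref{eq:R2}. Finally, \eqref{eq:R1} follows from Lemma~\ref{lem:mono}.
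\end{proof}

\subsection{Stopping time argument}\label{sec:stop}
We apply Lemma~\ref{lem:replace} with $\eps=\min\{\eta_o,\eps_K,K^{1-M}\}$ and set $\delta_o=\eps_K$. Let $z\in U_0$ be a Lebesgue point of $H(Dw)$, with respect to parabolic cubes, at which $H(Dw)>K$. Since $K>\eta_o$, there is a largest radius $r_z\in\{1,\frac12,\frac14,\dots\}$ with
\begin{equation}\label{eq:stop1}
(H(Dw))_{Q_{r_z}(z)}>\eta_o.
\end{equation}
We claim that
\begin{equation}\label{eq:stop2}
\osc_{Q_r(z)}w\le6r\qquad\text{for all }r\in2^{\mathbb Z}\cap[r_z,32].
\end{equation}
For $r\ge1$ this holds because $|w|\le3$. If it holds for a dyadic radius $r\in(r_z,1]$, then $(H(Dw))_{Q_r(z)}\le\eta_o$ by maximality, and Lemma~\ref{lem:osc} gives it for $r/2$. Conditions \eqref{eq:stop1} and \eqref{eq:stop2} are the rigorous form of \eqref{eq:coupling}.

Vitali's covering lemma provides countably many disjoint cubes $P_j=Q_{r_{z_j}}(z_j)$ such that the cubes $5P_j$ cover $U_0\cap\{H(Dw)>K\}$ up to a null set. We have $32P_j\Subset U_1$, and by \eqref{eq:stop2}, Lemma~\ref{lem:comp} applies on $32P_j$. Moreover, \eqref{eq:stop1} implies
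\[
|P_j|\le\frac2{\eta_o}\iint_{P_j}\big(H(Dw)-\tfrac{\eta_o}2\big)_+.
\]
Summation over $j$ yields
\begin{equation}\label{eq:goodw}
\iint_{U_0}(H(Dw)-K)_+\le cK^{1-M}\iint_{U_1}\big(H(Dw)-\tfrac{\eta_o}2\big)_+.
\end{equation}

Let $c_1\ge1$ be the constant in \eqref{eq:R1}, and let $\eta=\frac{\eta_o}{2c_1}$. Using \eqref{eq:R1} on both sides of \eqref{eq:goodw}, we obtain
\[
\iint_{U_0}(H(Du)-c_1K)_+\le cK^{1-M}\iint_{U_1}(H(Du)-\eta)_++c\iint_{U_1}R.
\]
By \eqref{eq:R2} and $\eps\le K^{1-M}$, this is \eqref{eq:good} with $c_1K$ in place of $K$. For $1\le K\le c_1$, \eqref{eq:good} is trivial after enlarging $c$. This proves Proposition~\ref{prop:CZ}. \qed

\subsection{Final argument}\label{sec:final}
Let $M=q+2$. By Section~\ref{sec:scaling}, for all $\lambda>0$ and $1\le s<s'\le2$,
\begin{align}\label{eq:levelB}
\iint_{sQ}(H(Du)-K\lambda)_+&\le cK^{-q-1}\iint_{s'Q}(H(Du)-\eta\lambda)_+\\
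&\quad+C\iint_{2Q}(d^{-p^\sharp}\mathbf G-\delta\lambda)_+.\notag
\end{align}
We multiply by $K^{q-1}\lambda^{q-2}$ and integrate over $(0,k)$. Since $\Phi_{\eta k}\le\Phi_k\le\Phi_{Kk}$, \eqref{eq:Phi} gives
\[
\iint_{sQ}\Phi_k(H(Du))\le cK^{-2}\eta^{1-q}\iint_{s'Q}\Phi_k(H(Du))+Cd^{-p^\sharp q}\iint_{2Q}\mathbf G^q.
\]
We choose $K$ with $cK^{-2}\eta^{1-q}\le\frac12$, which also fixes $\delta_o$. Lemma~\ref{lem:iter} and the limit $k\to\infty$ prove Theorem~\ref{thm:CZ}.

In the stationary case we apply \eqref{eq:levelB} to the mollified solution, divide by $\rho_0^2$, let $\rho_0\to\infty$ and then remove the mollification, as in Section~\ref{sec:fubini}. \qed

\section{Proof of the global estimate}\label{sec:global}

Now $\Omega$ is bounded and convex and $\A=J$. Functions that vanish on the lateral boundary are extended by zero.

\subsection{Estimates at the boundary}

\begin{lemma}\label{lem:bdry}
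Let $w$ solve $\partial_tw-\Div J(Dw)=\Div f$ in $\Omega\times\R$ and vanish on the lateral boundary. Then Lemmas~\ref{lem:osc} and~\ref{lem:comp} hold for $w$ on all cubes in $\R^{n+1}$, with constants independent of $\Omega$.
\end{lemma}

\begin{proof}
\emph{Step 1: Oscillation.} In Lemma~\ref{lem:osc} let $r=1$. If $B_{3/4}\subset\Omega$, the proof is unchanged. Otherwise convexity gives $|B_1\setminus\Omega|\ge1/c$. Then $|w|\le6$ in $Q_1$, and \eqref{eq:L1small} follows from Poincar\'e's inequality on the slices, without subtracting a mean. The iteration uses only positive levels, so it applies again.

\emph{Step 2: Comparison.} In Lemma~\ref{lem:comp} let $8r=1$. If $B_4\subset\Omega$, we subtract the mean of $w$ over $Q_4$. Otherwise $w$ vanishes on a subset of $Q_4$ of positive measure. In both cases $|w|\le24$ in $Q_4$, and Lemma~\ref{lem:energy} with $k=0$ gives $\iint_{Q_2}H(Dw)\le c$.

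Let $v$ solve $\partial_tv=\Div J(Dv)$ in $Q_2\cap(\Omega\times\R)$ with the parabolic boundary values of $w$. Then $|v|\le24$. Testing with $v-w$ and using Lemma~\ref{lem:mono}, we get $\iint_{Q_2}\D(Dv,Dw)\le c\gamma+c_\gamma\eps_K$ for small $\gamma$. In view of \eqref{eq:tail} with $\sigma=0$ and $y=w$, it remains to prove
\begin{equation}\label{eq:bdryLM}
\iint_{Q_1}H(Dv)^M\le c.
\end{equation}

\emph{Step 3: A barrier.} Let $z_o\in Q_{7/4}\cap(\partial\Omega\times\R)$, and let $\omega\in(0,\frac12]$ be a small constant fixed below. We apply \eqref{eq:scaling} with center $z_o$, with $r=24/\omega$, and with $\lambda$ so large that $Q^{(\lambda)}_{3r}(z_o)\subset Q_{1/4}(z_o)$. In the new variables, $|v|\le\omega$, $0\in\partial\Omega$, and the equation holds in $Q_3\cap(\Omega\times\R)$.

Let $m=\max\{2,p_1'\}$. By convexity there is a unit ball of the $\ell^m$-norm that lies outside $\Omega$ and has $0$ on its boundary. Denote its center by $\bar x$, and set
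\[
\Gamma(x,t)=\sum_i|x_i-\bar x_i|^m-1+t^2,\qquad\psi=\Gamma-\frac{\Gamma^2}{8\omega}.
\]
On the set $\mathcal N=\{\Gamma<2\omega\}\cap(\Omega\times\R)\Subset Q_3$ we have $\Gamma\ge0$, $H(D\Gamma)\ge1/c$ and $\theta:=1-\frac\Gamma{4\omega}\in[\frac12,1]$. Since $(m-1)(p_i-1)\ge1$, the field $J(D\Gamma)$ is Lipschitz there. Hence
\[
\partial_t\psi-\Div J(D\psi)\ge\frac1{4\omega}\sum_i(p_i-1)\theta^{p_i-2}|D_i\Gamma|^{p_i}-c\ge0\quad\text{in }\mathcal N,
\]
provided $\omega$ is small in terms of the data.

Moreover, $\psi\ge0$ on $\overline{\mathcal N}$, and $\psi=\frac32\omega$ where $\Gamma=2\omega$. Testing with $(\pm v-\psi)_+\chi_{\mathcal N}$ gives $|v|\le\psi\le\Gamma$ in $\mathcal N$. Elsewhere in $Q_3\cap(\Omega\times\R)$ we have $|v|\le\omega\le\Gamma$. Since $\Gamma(0)=0$, in the previous variables $|v(z)|\le c|z-z_o|$ for a.e.\ $z\in Q_2$. Letting $z_o$ run through a countable dense set, we conclude that
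\[
|v(x,t)|\le c\min\{1,\dist(x,\partial\Omega)\}\qquad\text{a.e.\ in }Q_{3/2}.
\]

\emph{Step 4: Proof of \eqref{eq:bdryLM}.} For $z=(x,t)\in Q_1$ with $x\in\Omega$, let $\rho=\frac18\min\{1,\dist(x,\partial\Omega)\}$. Then $|v|\le c\rho$ in $Q_{2\rho}(z)$, and Theorem~\ref{thm:CZ} gives $\iint_{Q_\rho(z)}H(Dv)^M\le c|Q_\rho|$. Vitali's lemma, applied to the cubes $Q_{\rho/5}(z)$, yields \eqref{eq:bdryLM}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}
We set $F=0$ for $t\notin(0,T)$ and $u=0$ for $t<0$, and we continue $u$ as a solution for $t>T$. Testing with $u$ shows that $H(Du)\in L^1(\R^{n+1})$. We claim that for all $\lambda>0$
\begin{equation}\label{eq:levelC}
\iint(H(Du)-K\lambda)_+\le cK^{1-M}\iint(H(Du)-\eta\lambda)_++C\iint(H(F)-\delta\lambda)_+,
\end{equation}
with integrals over $\R^{n+1}$ and constants as in Proposition~\ref{prop:CZ}. By \eqref{eq:scaling} it suffices to consider $\lambda=1$.

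Let $\eps$ be as in Section~\ref{sec:stop}, $\delta=\eps/2$ and $E=\{H(F)>\eps\}$. Let $w$ solve the same problem as $u$, with $F$ replaced by $F\chi_{E^c}$. The function $R=\D(Du,Dw)$ satisfies \eqref{eq:R1} and $\iint R\le\iint_E|J(F)\cdot(Du-Dw)|$. Young's inequality, as in Step~3 of the proof of Lemma~\ref{lem:replace}, gives \eqref{eq:R2} on $\R^{n+1}$ with $G=H(F)$.

The function $w$ is bounded. To see this, let $E_k=\Omega_T\cap\{w>k\}$ for $k\ge0$. Testing with $(w-k)_+$ and using Lemma~\ref{lem:GN} with $m_i=1$ and $\mu=2$, we get
\[
(l-k)^{1+2/n}|E_l|\le c|E_k|^{1+1/n}\qquad\text{for }l>k.
\]
By Stampacchia's iteration lemma, $|E_k|=0$ for large $k$. The same holds for $-w$, and for $t>T$ the maximum principle applies.

We now run the argument of Section~\ref{sec:stop} on $\R^{n+1}$, starting from a dyadic radius larger than $\sup|w|$ and using Lemma~\ref{lem:bdry}. The constants do not depend on the starting radius. This proves \eqref{eq:levelC}. Integration over the levels as in Section~\ref{sec:final} gives the parabolic estimate.

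In the stationary case, choose $u_k\in C_0^\infty(\Omega)$ with $H(Du_k-Du)\to0$ in $L^1(\Omega)$, and define $F_k$ by $J(F_k)=J(F)+J(Du)-J(Du_k)$. The function $\min\{t,1\}u_k$ solves the Cauchy--Dirichlet problem in $\Omega_T$ with a datum that is bounded for $t<1$ and equals $F_k$ for $t>1$. In \eqref{eq:levelC} for this function, the contributions of the times $t<1$ and $t>T$ are bounded independently of $T$. We divide by $T$, let $T\to\infty$, and then let $k\to\infty$. This gives \eqref{eq:levelC} for $u$ on $\Omega$, and we conclude as before. \qed

\section{The integrability assumption on the solution}\label{sec:sharp}

\subsection{Proof of Corollary~\ref{cor}}
We may assume $s\ge p^\sharp$. If $s\ge p^\sharp q$, the claim follows from \eqref{eq:main}. Otherwise let $q_1=s/p^\sharp\in[1,q)$. Then $H(Du)\in L^{q_1}_\loc$, by \eqref{eq:main} if $q_1>1$ and by definition if $q_1=1$.

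Put $\mu=s-p^\sharp+2$ and test \eqref{eq:sys} with $\min\{|u|,k\}^{\mu-2}u\,\zeta$, where $\zeta$ is a cut-off function. All resulting space-time integrands are bounded by a multiple of
\[
|u|^{\mu-2}\big(1+|u|^{p^\sharp}+H(Du)+H(F)\big),
\]
which is locally integrable by H\"older's inequality. Letting $k\to\infty$, we find $u\in L^\infty_\loc(0,T;L^\mu_\loc)$.

Lemma~\ref{lem:GN}, applied on each slice to $\zeta|u|$ with $m_i=q_1p_i$, now shows that $u\in L^l_\loc$ for
\[
l=q_1\bar p\Big(1+\frac\mu n\Big)=s\Big(1+\frac{\bar p}{np^\sharp}(s-s_o)\Big).
\]
Since $s>s_o$, finitely many repetitions lead to $u\in L^{p^\sharp q}_\loc$.

In the stationary case we replace $p^\sharp$ by $p_n$ and take $\mu=s$. The final assertion of the corollary restates the inequalities $p^\sharp>s_o$ and $p_n>s_o$, respectively. \qed

\subsection{Proof of Proposition~\ref{prop:example}}
Write $m=n-1$, $P=p_n$ and $\alpha=\frac2{P-2}$, so that $\alpha(P-1)=\alpha+2$. The assumption means $P>\frac{2m}{m-2}$, or equivalently $\beta:=m-\alpha P>0$. As in \cite{Giaquinta,Marcellini}, we look for solutions of the form $u=x_n^{1+\alpha}w(x')$ with $x'\in B_2\subset\R^m$, $x_n\in(1,2)$ and $w>0$. Such a function solves
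\[
\Delta_{x'}u+D_n\big(a(x')|D_nu|^{P-2}D_nu\big)=0
\]
provided that $-\Delta w=(1+\alpha)^{P-1}(2+\alpha)\,a\,w^{P-1}$. Since $H(Du)\ge w^P$, it suffices to find $w\in W^{1,2}_\loc(B_2)\cap L^P(B_2)$ with
\[
-\Delta w\approx w^{P-1}\qquad\text{and}\qquad w\notin L^{Pq}(B_1)\quad\text{for all }q>1.
\]
Here $\approx$ denotes two-sided bounds with constants depending only on $m$ and $P$.

Let $W$ be the Newtonian potential of $(1+|x'|)^{-(m-2)(P-1)}$ in $\R^m$. Since $(m-2)(P-1)>m$, we have $W\approx(1+|x'|)^{2-m}$ and $-\Delta W\approx W^{P-1}$.

Choose disjoint cubes $C_j\subset B_{1/2}$ with centers $x_j'$ such that $\sum_j|C_j|^\theta=\infty$ for every $\theta<1$. For instance, take any sequence of disjoint cubes and subdivide the $k$-th one so finely that its pieces satisfy $\sum|C_j|^{1-1/k}\ge1$. Define $r_j\le1$ by $r_j^\beta=|C_j|$, and set
\[
w_j(x')=r_j^{-\alpha}W\Big(\frac{x'-x_j'}{r_j}\Big),\qquad w=W+\sum_jw_j.
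\]
Then $-\Delta w_j\approx w_j^{P-1}$ and $\int w_j^P\,dx'=c|C_j|$. Because $m-2-\alpha=\beta+\alpha$, for $x'\notin C_j$ we have
\[
w_j(x')\le cr_j^\beta|x'-x_j'|^{2-m}\le c\int_{C_j}|x'-y|^{2-m}\,dy.
\]
The sum of these integrals over $j$ is bounded. Hence $w\approx1+w_j$ on $C_j$, and $w\approx1$ on the rest of $B_2$. It follows that $w\in L^P(B_2)$ and
\[
-\Delta w\approx1+\sum_jw_j^{P-1}\approx w^{P-1}\quad\text{in }B_2.
\]
Caccioppoli's inequality for the partial sums gives $w\in W^{1,2}_\loc(B_2)$. Finally, $C_j$ has side length at least $r_j$, so for $q>1$
\[
\int_{B_1}w^{Pq}\,dx'\ge\frac1{c(q)}\sum_jr_j^{m-\alpha Pq}=\frac1{c(q)}\sum_j|C_j|^{1-\alpha P(q-1)/\beta}=\infty.
\]
This proves the proposition. \qed

\medskip

The example of \cite{Giaquinta,Marcellini} corresponds to $a=1$ and $w=c|x'|^{-\alpha}$. For these exponents $s_o=m/\alpha$. That solution belongs to $L^s_\loc$ for every $s<s_o$, whereas $H(Du)\notin L^q_\loc$ for $q\ge s_o/P$. So the stationary threshold in Corollary~\ref{cor} cannot be lowered, even for constant coefficients.

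\end{document}
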